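\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,algorithm,parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Seq}{\mathfrak{S}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\clconv}{\overline{conv}}
\DeclareMathOperator{\epi}{epi}

\title{The Generalized Trust Region Subproblem:\\
short proofs of the convex hull and linear-time results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and K{\i}l{\i}n\c{c}-Karzan described the convex hull of the epigraph of the
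Generalized Trust Region Subproblem (GTRS) and deduced that the problem can be solved
in time linear in the size of the input. We give simpler proofs of both theorems. One
short argument yields the convex hull for definite and semidefinite pencils alike, with
no perturbation of the data. The linear-time theorem then follows from a single bisection
on the Lagrange multiplier and one quadratic equation. This route needs no generalized
eigenvalues, no minimax solver, and no stability analysis of a convex reformulation.
It also reduces the dependence on the condition number $\kappa$, from $\kappa^{3/2}$ for
an approximate value and $\kappa^2$ for an approximate solution, to $\kappa$ for both.
\end{abstract}

\section{Introduction}

This paper concerns the \emph{Generalized Trust Region Subproblem} (GTRS),
\begin{equation}\label{eq:gtrs}
\Opt:=\inf_{x\in\R^n}\{q_0(x):\ q_1(x)\le 0\},
\qquad q_i(x)=x^\top A_ix+2b_i^\top x+c_i,
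\end{equation}
where the symmetric matrices $A_0$ and $A_1$ may both have negative eigenvalues. The
choice $q_1(x)=\norm{x}^2-1$ gives the classical trust region subproblem (TRS).

One line of work on \eqref{eq:gtrs} searches for the optimal Lagrange multiplier, guided
by the value of $q_1$ at the minimizer of the Lagrangian. It goes back to Mor\'e and
Sorensen~\cite{MS83} and Mor\'e~\cite{More93}. Its traditional obstacle is the ``hard
case,'' where the Lagrangian has a singular Hessian at the optimal multiplier. Wang, Lu,
and K{\i}l{\i}n\c{c}-Karzan~\cite{WLK} combine such a search with a strongly convex
reformulation, and obtain fast rates on instances away from the hard case.

A second line of work seeks worst-case running times that are linear in $N$, the number
of nonzero entries of $A_0$ and $A_1$. Hazan and Koren~\cite{HK16} achieved this for the
TRS, and Jiang and Li~\cite{JL20} for the GTRS. Both use nested bisections on a
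semidefinite relaxation, followed by a rank-one decomposition~\cite{SZ03}. For the TRS,
one eigenvalue computation and an accelerated gradient method suffice~\cite{HNK17,WX17}.

Wang and K{\i}l{\i}n\c{c}-Karzan~\cite{WK} proved the two results that we revisit.
First, the closed convex hull of the epigraph of \eqref{eq:gtrs} is cut out by two convex
quadratics, determined by two generalized eigenvalues. This explains a reformulation due
to Jiang and Li~\cite{JL19}. Second, with probability $1-p$, an $\epsilon$-optimal value
and an $\epsilon$-optimal feasible point can be found in time
\begin{equation}\label{eq:old}
\tilde O\!\left(\frac{N\kappa^{a}\sqrt\zeta}{\sqrt\epsilon}
\log\frac np\,\log\frac\kappa\epsilon\right),
\end{equation}
with $a=3/2$ and $a=2$ respectively. Here $\kappa$ and $\zeta$ are the regularity
parameters of Assumption~\ref{as:alg} below. Their proof approximates both generalized
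eigenvalues, bounds the resulting change in the reformulation, implements a minimax
method, and controls a rounding step along an inexact eigenvector.

We reprove both results under the same hypotheses. The paper is organized as follows.
\begin{enumerate}[(i)]
\item Section~\ref{sec:hull} proves the convex hull results
\cite[Theorems 1--4]{WK}. To decompose a point $(x,t)$, we use the multiplier $\gamma$
that solves $q_0(x)+\gamma q_1(x)=t$, in place of a generalized eigenvalue. The two signs
of $q_1(x)$ are then handled together, and the semidefinite case needs no reduction to
the definite one.
\item Section~\ref{sec:omega} records the consequences for equality, interval, and hollow
constraints.
\item Section~\ref{sec:alg} proves the complexity results \cite[Theorems 6 and 7]{WK}
with a new algorithm, which attains \eqref{eq:old} with $a=1$. The point is that we need
not minimize the Lagrangian. It is enough to push it below $\Opt+\epsilon/2$, and negative
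curvature only makes this easier. Bisection produces two such points on opposite sides
of the quadric $q_1=0$, and the line through them contains a solution. The hard case
needs no separate treatment.
\end{enumerate}
The only outside results we use are the standard guarantees for the Lanczos method and
for accelerated projected gradient descent.

Several ingredients are borrowed. Splitting a point between two zeros of $q_1$ on a line
is the idea of \cite[Lemma 3]{WK}, and the estimates of our Lemma~\ref{lem:bounds}
follow that paper. The convex hull can also be derived from the results on two quadratic
inequalities in \cite{Y09,MV17} or, for definite pencils, from the facial theory in
\cite{WK19,WK24}; both routes go through more general theorems. The bisection rule is
the classical one of \cite{MS83,More93}. Shifting the Hessian after a Lanczos computation
comes from \cite{HNK17,WX17}, and the choice between following negative curvature and
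running an accelerated method is familiar from \cite{CDHS18}. Lemma~\ref{lem:line} is an
affine relative of the two-dimensional arguments of Dines~\cite{D41} and
Yuan~\cite{Yuan90}. It takes the place of the rank-one decomposition in \cite{HK16,JL20}.

\emph{Notation}. We write $\norm{\cdot}$ for the Euclidean and spectral norms, $B(0,R)$
for the closed ball of radius $R$, and $\epi f=\{(x,t):f(x)\le t\}$. Running times count
arithmetic operations and square roots, and $\tilde O$ suppresses $\log\log$ factors.
Numbered results of \cite{WK} refer to its arXiv version.

\section{Convex hull characterization}\label{sec:hull}

For $\gamma\in\R$, put $q(\gamma,x):=q_0(x)+\gamma q_1(x)$, and let $A(\gamma)$,
$b(\gamma)$, $c(\gamma)$ be the coefficients of this quadratic in $x$. Define
\begin{align*}
\cS&:=\{(x,t): q_0(x)\le t,\ q_1(x)\le0\}, &
\Gamma&:=\{\gamma\ge0: A(\gamma)\succeq0\},\\
\Seq&:=\{(x,t): q_0(x)\le t,\ q_1(x)=0\}, &
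f(x)&:=\sup_{\gamma\in\Gamma}q(\gamma,x).
\end{align*}
The set $\epi f$ is closed and convex, and $\Seq\subseteq\cS\subseteq\epi f$.

\begin{assumption}\label{as:psd}
Neither $A_0$ nor $A_1$ is positive semidefinite, and $A(\gamma^*)\succeq0$ for some
$\gamma^*\ge0$.
\end{assumption}

\begin{assumption}\label{as:pd}
Assumption~\ref{as:psd} holds with $A(\gamma^*)\succ0$.
\end{assumption}

Under either assumption, the real $\gamma$ with $A(\gamma)\succeq0$ form a closed
interval that contains $\gamma^*$, omits $0$, and is bounded above. Hence
\begin{equation}\label{eq:Gamma}
\Gamma=\{\gamma\in\R:A(\gamma)\succeq0\}=[\gamma_-,\gamma_+]\subseteq(0,\infty),
\qquad f(x)=\max\{q(\gamma_-,x),q(\gamma_+,x)\}.
\end{equation}

\begin{theorem}\label{thm:hull}
Under Assumption~\ref{as:psd}, $\clconv(\cS)=\clconv(\Seq)=\epi f$ and $\Opt=\inf f$.
Under Assumption~\ref{as:pd}, $\conv(\cS)=\conv(\Seq)=\epi f$, the function $f$ attains
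its infimum, and \eqref{eq:gtrs} has a minimizer $x^*$ with $q_1(x^*)=0$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:hull}}

\begin{proof}
The set identities follow if we show that $(x,t)\in\conv(\Seq)$ whenever
\[
\text{(a) } t>f(x),\qquad\text{or}\qquad
\text{(b) } t\ge f(x)\ \text{ and }\ A(\gamma^*)\succ0 .
\]
If $q_1(x)=0$, then $(x,t)\in\Seq$. Otherwise, let $\gamma$ solve $q(\gamma,x)=t$.

In case (a), $\gamma\notin\Gamma$, so some $d$ has $d^\top A(\gamma)d<0$. In case (b),
$A(\gamma)$ is not positive definite, since otherwise a small change of $\gamma$ would
stay in $\Gamma$ and raise $q(\gamma,x)$ above $t$. So some $d\ne0$ has
$d^\top A(\gamma)d\le0$. In both cases,
\begin{align*}
(\gamma-\gamma^*)\,d^\top A_1d&=d^\top A(\gamma)d-d^\top A(\gamma^*)d<0,\\
(\gamma-\gamma^*)\,q_1(x)&=t-q(\gamma^*,x)\ge0.
\end{align*}
Thus $d^\top A_1d$ and $q_1(x)$ have opposite signs, and the quadratic
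$s\mapsto q_1(x+sd)$ has a negative and a positive root. In other words,
$x=\theta u+(1-\theta)v$ with $0<\theta<1$, where $u,v\in x+\R d$ are zeros of $q_1$.
As $q(\gamma,\cdot)$ is concave on this line,
\[
\theta q_0(u)+(1-\theta)q_0(v)=\theta q(\gamma,u)+(1-\theta)q(\gamma,v)
\le q(\gamma,x)=t.
\]
Raising $(u,q_0(u))$ and $(v,q_0(v))$ by the slack in this inequality gives two points
of $\Seq$ with $(x,t)$ between them.

Minimizing $t$ over the hull gives $\Opt=\inf f$. If $A(\gamma^*)\succ0$, then
$f\ge q(\gamma^*,\cdot)$ is coercive and has a minimizer $x$. Write $(x,\Opt)$ as a
convex combination of points of $\Seq$. One of them has height at most $\Opt$, and it
provides $x^*$.
\end{proof}

\subsection{Removing the nonconvexity assumptions}

\begin{theorem}\label{thm:general}
Let $A_0$ and $A_1$ be arbitrary and let $\gamma^*\in\Gamma$. Then
$\clconv(\cS)=\epi f$ and $\Opt=\inf f$. If $A(\gamma^*)\succ0$, then
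$\conv(\cS)=\epi f$, and both infima are attained provided \eqref{eq:gtrs} is feasible.
\end{theorem}

For bounded $\Gamma$, the function $f$ is again the maximum of two quadratics. For
$\Gamma=[\gamma_-,\infty)$, we have $A_1=\lim_{\gamma\to\infty}A(\gamma)/\gamma\succeq0$
and $\epi f=\{(x,t):q(\gamma_-,x)\le t,\ q_1(x)\le0\}$. These are the descriptions in
\cite[Theorems 3 and 4]{WK}.

\begin{proof}
Repeat the previous proof for $(x,t)\notin\cS$, which forces $q_1(x)\neq0$. Only the
choice of $d$ needs checking, since $\Gamma$ may now omit negative $\gamma$ with
$A(\gamma)\succeq0$. If $q_1(x)>0$, then $\gamma\ge\gamma^*\ge0$. If $q_1(x)<0$, then
$q_0(x)>t$ and so $\gamma>0$. Either way $\gamma$ is nonnegative, and remains so after a
small change that raises $q(\gamma,x)$. Hence $d$ exists as before. Attainment follows as
before too, because $f$ is lower semicontinuous and coercive.
\end{proof}

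\section{Nonintersecting constraints}\label{sec:omega}

Suppose we add a constraint $x\in\Omega$, where $\Omega$ contains every zero of $q_1$.
Equality, interval, and hollow constraints are of this type. The new epigraph lies
between $\Seq$ and $\cS$, so Theorem~\ref{thm:hull} describes its hull and the optimal
value does not change. The algorithm of the next section returns a zero of $q_1$, and
therefore solves these variants as well.

\section{Solving the GTRS in linear time}\label{sec:alg}

We use the normalization and the regularity parameters of \cite{WK}.

\begin{assumption}\label{as:alg}
Assumption~\ref{as:pd} holds, and
$\norm{A_0},\norm{A_1},\norm{b_0},\norm{b_1},|c_1|\le1$. We are given numbers
$0<\xi\le1\le\zeta$ such that $\gamma_+\le\zeta$ and $A(\hat\gamma)\succeq\xi I$ for some
$\hat\gamma$. Set $\kappa:=\zeta/\xi$.
\end{assumption}

Unlike in \cite{WK}, the algorithm need not know $\hat\gamma$. Subtracting a constant from
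$q_0$, we take $c_0=0$. Note that $N\ge n$, since $A(\hat\gamma)$ has a positive diagonal.
We call two standard routines.
\begin{itemize}
\item \emph{Lanczos} (\cite{KW92}; see also \cite{HK16}). Let $M$ be symmetric with
$O(N)$ nonzero entries and $\norm M\le\sigma$, and let $0<\eta\le\sigma$. In time
$O(N\sqrt{\sigma/\eta}\,\log(n/p'))$ one can compute a unit vector $d$ such that
$d^\top Md\le\lambda_{\min}(M)+\eta$ with probability at least $1-p'$.
\item \emph{Accelerated projected gradient} (\cite{BT09}; see
\cite[Theorem 10.34]{Beck17}). Let $g$ be convex with an $L$-Lipschitz gradient. Starting
from $0$, and using $k$ gradients and projections, one can compute $x\in B(0,R)$ with
$g(x)\le\min_{B(0,R)}g+2LR^2/k^2$.
\end{itemize}

Fix an error $0<\epsilon\le\kappa\zeta$ and a failure probability $p\in(0,1)$. Define
\[
\eta:=\frac{\epsilon}{200\kappa^2},\qquad
\rho:=\sqrt{\frac{8\kappa\zeta}{\eta}},\qquad
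T:=\left\lceil\log_2\frac{24\zeta\rho^2}{\epsilon}\right\rceil .
\]
Then $\eta\le\xi/200$, $\rho\ge5\kappa$, and $T=O(\log(2\kappa^2\zeta/\epsilon))$. The
method is Algorithm~\ref{alg:main}, with Algorithm~\ref{alg:probe} as its subroutine.

\begin{algorithm}[ht]
\caption{Bisect}\label{alg:main}
\begin{enumerate}
\item Set $\ell=-\zeta$, $r=2\zeta$, $u=\mathrm{Probe}(\ell)$, and $v=\mathrm{Probe}(r)$.
\item Repeat $T$ times: let $\gamma=(\ell+r)/2$ and $x=\mathrm{Probe}(\gamma)$. If
$q_1(x)>0$, replace $(\ell,u)$ by $(\gamma,x)$. Otherwise replace $(r,v)$ by $(\gamma,x)$.
\item Among the zeros of $q_1$ on the line through $u$ and $v$, return one with the
smallest value of $q_0$.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\mathrm{Probe}(\gamma)$}\label{alg:probe}
\begin{enumerate}
\item Run Lanczos on $A(\gamma)$, with accuracy $\eta$ and failure probability
$p/(T+2)$, to get $d$.
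\item If $d^\top A(\gamma)d\le-\eta$, return $x=\pm\rho d$, signed so that
$b(\gamma)^\top x\le0$.
\item Otherwise, return the result of $\lceil40\kappa\sqrt{\zeta/\epsilon}\,\rceil$
accelerated projected gradient steps for $g(x)=q(\gamma,x)+2\eta\norm x^2$ on
$B(0,5\kappa)$.
\end{enumerate}
\end{algorithm}

\subsection{A priori bounds}

\begin{lemma}\label{lem:bounds}
Under Assumption~\ref{as:alg}:
\begin{enumerate}[(i)]
\item $q(\hat\gamma,x)\ge-5\kappa\zeta$ for every $x$;
\item $q(\hat\gamma,x)\le\Opt$ implies $\norm x\le5\kappa$;
\item $\lambda_{\min}(A(\gamma))\le-\xi$ for $\gamma=-\zeta$ and for $\gamma=2\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $0<\hat\gamma\le\zeta$, we have
$q(\hat\gamma,x)\ge\xi\norm x^2-4\zeta\norm x-\zeta$. The right side is always at least
$-4\kappa\zeta-\zeta$, which gives (i). It exceeds $\zeta$ when $\norm x>5\kappa$, while
$\Opt\le f(0)\le\zeta$ by Theorem~\ref{thm:hull}. This gives (ii).

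The function $\lambda(\gamma):=\lambda_{\min}(A(\gamma))$ is a minimum of affine
functions, hence concave. It drops by at least $\xi$ between $\hat\gamma$ and each of its
zeros $\gamma_\pm$, over a distance of at most $\zeta$. The points $-\zeta$ and $2\zeta$
are at least $\zeta$ farther out, so (iii) follows.
\end{proof}

The minimizer $x^*$ of Theorem~\ref{thm:hull} has $q(\gamma,x^*)=\Opt$ for every real
$\gamma$. In particular, $\Opt\ge-5\kappa\zeta$ and $\norm{x^*}\le5\kappa$.

\subsection{Making the Lagrangian small}

\begin{lemma}\label{lem:probe}
Let $\gamma\in[-\zeta,2\zeta]$. If its Lanczos call succeeds, $\mathrm{Probe}(\gamma)$
returns $x$ with
\[
\norm x\le\rho\qquad\text{and}\qquad q(\gamma,x)\le\Opt+\epsilon/2 .
\]
Moreover, $q_1(x)>0$ if $\gamma=-\zeta$, and $q_1(x)<0$ if $\gamma=2\zeta$.
\end{lemma}

\begin{proof}
The norm bound is immediate. Note that $\norm{A(\gamma)}\le3\zeta$ and
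$c(\gamma)\le2\zeta$. If $x$ is returned in step~2, then
\begin{equation}\label{eq:low}
q(\gamma,x)\le-\eta\rho^2+2\zeta<-5\kappa\zeta\le\Opt .
\end{equation}
If $x$ is returned in step~3, then $A(\gamma)\succeq-2\eta I$. So $g$ is convex with an
$8\zeta$-Lipschitz gradient, and $x$ minimizes it over $B(0,5\kappa)$ to within
$\epsilon/4$. Comparing with $x^*$,
\[
q(\gamma,x)\le g(x)\le g(x^*)+\epsilon/4\le\Opt+2\eta(5\kappa)^2+\epsilon/4
=\Opt+\epsilon/2 .
\]
For $\gamma\in\{-\zeta,2\zeta\}$, Lemma~\ref{lem:bounds}(iii) gives
$d^\top A(\gamma)d\le-\xi+\eta\le-\eta$, so step~2 applies. By \eqref{eq:low} and
Lemma~\ref{lem:bounds}(i),
$(\gamma-\hat\gamma)q_1(x)=q(\gamma,x)-q(\hat\gamma,x)<0$, which gives the signs.
\end{proof}

\subsection{Finding an approximate optimizer}

The rounding step loses nothing, whether or not the Lagrangian is convex.

\begin{lemma}\label{lem:line}
Suppose $A(\hat\gamma)\succ0$ and $q_1(u)>0\ge q_1(v)$. Let $\gamma\in\R$ and
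$m:=\max\{q(\gamma,u),q(\gamma,v)\}$. Then the line through $u$ and $v$ contains a point
$z$ with $q_1(z)=0$ and $q_0(z)\le m$.
\end{lemma}

\begin{proof}
If $q_1(v)=0$, take $z=v$. Otherwise $q_1$ has a zero $z$ strictly between $u$ and $v$,
and we are done unless $q(\gamma,z)>m$. In that event $q(\gamma,\cdot)$ is not convex on
the line, so $d:=u-v$ satisfies $d^\top A(\gamma)d<0<d^\top A(\hat\gamma)d$. Hence
$d^\top A_1d\neq0$. Thus $q_1$ has degree two on the line, and its other zero $z'$ lies
outside $[u,v]$ because $q_1(u)q_1(v)<0$. One of $u,v$ is then between $z$ and $z'$.
Concavity gives $\min\{q(\gamma,z),q(\gamma,z')\}\le m$, so
$q_0(z')=q(\gamma,z')\le m$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:alg}
Suppose Assumption~\ref{as:alg} holds and $0<\epsilon\le\kappa\zeta$. With probability at
least $1-p$, Algorithm~\ref{alg:main} returns $\bar x$ such that
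\[
q_1(\bar x)=0\qquad\text{and}\qquad\Opt\le q_0(\bar x)\le\Opt+\epsilon .
\]
Its running time is
\[
O\!\left(\frac{N\kappa\sqrt\zeta}{\sqrt\epsilon}\;T\log\frac{nT}{p}\right),
\qquad\text{where } T=O\!\left(\log\frac{2\kappa^2\zeta}{\epsilon}\right).
\]
\end{theorem}

\begin{proof}
All $T+2$ Lanczos calls succeed with probability at least $1-p$; assume they do. By
Lemma~\ref{lem:probe}, throughout step~2 we have
\[
q_1(u)>0\ge q_1(v),\qquad q(\ell,u)\le\Opt+\epsilon/2,\qquad q(r,v)\le\Opt+\epsilon/2 .
\]
At the end, $r-\ell=3\zeta/2^T\le\epsilon/(8\rho^2)$ and
$|q_1(v)|\le(1+\rho)^2\le4\rho^2$. Therefore
\[
q(\ell,v)=q(r,v)+(r-\ell)\,|q_1(v)|\le\Opt+\epsilon .
\]
Lemma~\ref{lem:line} with $\gamma=\ell$ now gives $q_0(\bar x)\le\Opt+\epsilon$, and
$q_0(\bar x)\ge\Opt$ because $\bar x$ is feasible.

Each probe costs $O(N\kappa\sqrt{\zeta/\epsilon}\,\log(nT/p))$ for Lanczos and
$O(N\kappa\sqrt{\zeta/\epsilon})$ for the gradient steps. The last step of
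Algorithm~\ref{alg:main} solves one nonzero equation of degree at most two, in time
$O(N)$.
\end{proof}

\begin{remark}
For $\epsilon\le1/2$ we have $T=O(\log(\kappa/\epsilon))$, so the running time is
\eqref{eq:old} with $a=1$. For every $\epsilon\le\kappa\zeta$, we have
$T=O(\log(72\kappa^3/\epsilon))$, which is the factor that \cite{WK} abbreviates as
$\log(\kappa/\epsilon)$. Theorem~7 of \cite{WK} also allows
$\kappa\zeta<\epsilon\le\kappa^2\zeta$. In that range we run Algorithm~\ref{alg:main} with
error $\kappa\zeta$. The cost is $\tilde O(N\sqrt\kappa\,\log(2\kappa)\log(n/p))$, which
is within the bound stated there.
\end{remark}

\subsection{Further remarks}

Theorem~\ref{thm:alg} delivers both an $\epsilon$-optimal value and an $\epsilon$-optimal
solution. The statement of \cite[Theorem 6]{WK} also mentions approximations
$\tilde\gamma_\pm$ of $\gamma_\pm$. They play no role above, but for completeness we
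recover that statement too, by a variant of the search in \cite[Algorithm 2]{WK}.

\begin{corollary}
In the setting of Theorem~\ref{thm:alg}, suppose $\hat\gamma$ is given. With probability
at least $1-p$, and in time $O(N\kappa^{3/2}\sqrt{\zeta/\epsilon}\;T\log(nT/p))$, one can
find $\tilde\gamma_\pm\in\Gamma$ and $\bar x$ such that
$\tilde f:=\max\{q(\tilde\gamma_-,\cdot),q(\tilde\gamma_+,\cdot)\}$ satisfies
\[
\Opt\le\tilde f(\bar x)\le\min\tilde f+\epsilon/2\le\Opt+\epsilon .
\]
\end{corollary}

\begin{proof}
Let $\delta=\epsilon/(144\kappa^2)$ and $\tau=\delta/(2\kappa)$. Bisect
$[\hat\gamma,\zeta]$ until its length is at most $\tau$. At each midpoint $\gamma$, run
Lanczos with accuracy $\tau$, and keep the right half exactly when
$d^\top A(\gamma)d\ge\tau$. If these calls succeed, $\lambda\ge0$ at the left endpoint and
$\lambda<\tau$ at the right endpoint throughout. As $\lambda$ is $1$-Lipschitz, the final
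left endpoint $\tilde\gamma_+$ has $0\le\lambda(\tilde\gamma_+)\le\delta/\kappa$.
Concavity gives $\lambda(\gamma)\ge(\gamma_+-\gamma)/\kappa$ on $[\hat\gamma,\gamma_+]$,
so $\gamma_+-\delta\le\tilde\gamma_+\le\gamma_+$. Find $\tilde\gamma_-$ symmetrically in
$[0,\hat\gamma]$.

Now $q(\hat\gamma,\cdot)\le\tilde f\le f$, so $\tilde f$ has a minimizer $y$, and
$\norm y\le5\kappa$ by Lemma~\ref{lem:bounds}(ii). Hence
\[
\Opt\ge\tilde f(y)\ge f(y)-\delta|q_1(y)|\ge\Opt-36\kappa^2\delta=\Opt-\epsilon/4 .
\]
Take $\bar x$ from Theorem~\ref{thm:alg} with error $\epsilon/4$. Then
$\tilde f(\bar x)=q_0(\bar x)\in[\Opt,\Opt+\epsilon/4]$, which proves the inequalities.
The two searches make $O(T)$ Lanczos calls of accuracy $\tau$, and sharing $p$ among all
calls gives the stated time.
\end{proof}

\end{document}
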